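\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\0}{\emptyset}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\sz}{\textup{\ss}}
\newcommand{\ssi}{\textup{\ss}_i}
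\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\rri}{\mathfrak{rr}_i}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\reap}{\mathfrak{r}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\cofN}{\mathrm{cof}(\mathcal N)}
\newcommand{\cofM}{\mathrm{cof}(\mathcal M)}

\begin{document}

\title{Choosing between disjoint sets, and the subseries number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A \sub \w$ \emph{sends a series to infinity} if the subseries indexed by $A$ diverges to $\infty$ or to $-\infty$. The subseries number $\ssi$ is the number of sets needed to send every conditionally convergent series to infinity, and the rearrangement number $\rri$ is the number of permutations needed for the same task.

Brendle, Brian, and Hamkins proved that $\rri \leq \max\{\dd,\ssi\}$, and left open how $\rri$ and $\ssi$ compare. We show that $\rri \leq \ssi$ is a theorem of ZFC, and that $\rri < \ssi$ is consistent.

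Both results come from a cardinal whose definition does not mention series. Let $\ch$ be the least size of a family $\W$ such that, given disjoint infinite $P,N \sub \w$, some $W \in \W$ has infinite intersection with exactly one of them. We prove
$$\max\{\dd,\reap\} \,\leq\, \ch \,\leq\, \ssi \,\leq\, \max\{\ch,\cofN\}.$$
We also prove that no ccc forcing can bring $\ch$ below the tower number of the ground model. It follows that $\ssi$ can exceed $\rri$, $\cofN$, $\mathfrak u$, and $\mathfrak i$ all at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bar a = \seq{a_n}{n \in \w}$ be a conditionally convergent series of real numbers. We say that a set $A \sub \w$ \emph{sends $\bar a$ to infinity} if $\sum_{n \in A} a_n = \pm\infty$, and that a permutation $\pi$ of $\w$ does so if $\sum_{n \in \w} a_{\pi(n)} = \pm\infty$. Each notion gives a cardinal characteristic of the continuum:
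\begin{itemize}
\item[$\circ$] the \emph{subseries number} $\ssi$ is the least size of a family of sets such that every conditionally convergent series is sent to infinity by one of them \cite{BBH}, and
\item[$\circ$] the \emph{rearrangement number} $\rri$ is the least size of a family of permutations with the same property \cite{BBBHHL}.
\end{itemize}
Is it harder to reach infinity by discarding terms, or by reordering them?

\begin{maintheorem}
ZFC proves $\rri \leq \ssi$, and it is consistent with ZFC that $\rri < \ssi$.
\end{maintheorem}

To describe earlier work, let $\sz$ and $\rr$ denote the variants in which a subseries need only diverge, and a rearrangement need only fail to converge to the original sum. For the classical cardinals, and for standard facts about them, see \cite{Blass}. The following was known.
\begin{itemize}
\item[$\circ$] $\dd \leq \rri$, and consistently $\rri < \continuum$. (Blass, Brendle, Brian, Hamkins, Hardy, and Larson \cite{BBBHHL})
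\item[$\circ$] The cardinals $\mathfrak s$, $\mathrm{cov}(\mathcal N)$, and $\mathrm{cov}(\mathcal M)$ are lower bounds for $\ssi$. Also
$$\rr \leq \max\{\mathfrak b,\sz\} \qquad \text{and} \qquad \rri \leq \max\{\dd,\ssi\},$$
and $\sz < \rr$ in the Laver model. (Brendle, Brian, and Hamkins \cite{BBH})
\item[$\circ$] $\rr = \mathrm{non}(\mathcal M) = \max\{\mathfrak b,\sz\}$, and hence $\cofM \leq \rri$. (Rodrigues \cite{Rodrigues})
\end{itemize}
Both displayed inequalities are listed in \cite[Section 2]{BBH} among those not known to be consistently strict, and that paper proves no inequality between $\rri$ and $\ssi$ themselves. The first of the two is now understood: it is an equality, and $\mathfrak b$ cannot be removed from it. The main theorem shows that the second behaves in the opposite way on both counts. It can be strict, and $\dd$ can be removed from it.

Our method comes from Brian and Larson \cite{BL}. They say that a set \emph{chooses} between two incompatible ideals if it belongs to exactly one of them. To study finitely many series at a time, they replace each series by a pair of incompatible ideals, and keep track only of which way a set chooses. They also show that it takes $\continuum$ sets to choose between all pairs of incompatible ideals on $\w$, so for $\ssi$ this reduction gives only the trivial upper bound. We restrict it to the simplest pairs of ideals, and run it backwards to get lower bounds.

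\begin{definition*}
If $P$ and $N$ are disjoint infinite sets, then $W$ \emph{chooses between} $P$ and $N$ if exactly one of $W \cap P$ and $W \cap N$ is infinite. Let $\ch$ be the number of sets needed to choose between every two disjoint infinite subsets of $\w$.
\end{definition*}

The ZFC half of the main theorem has two steps. In Section~\ref{sec:reduction} we pass from series to disjoint sets, by showing
$$\ch \,\leq\, \ssi \,\leq\, \max\{\ch,\cofN\}.$$
In Section~\ref{sec:gaps} we solve the resulting combinatorial problem, by showing $\dd \leq \ch$. These steps are put together in Section~\ref{sec:rearrangements}, where we also obtain $\max\{\cofM,\reap\} \leq \ssi$. This improves all three lower bounds from \cite{BBH}, and gives $\ssi = \continuum$ in the Laver, Miller, and Silver models.

The consistency half is proved in Section~\ref{sec:ccc}. It rests on a property of $\ssi$ that the familiar cardinal characteristics do not share:

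\begin{theorem*}
In every ccc extension of $V$, the value of $\ssi$ is at least $\mathfrak t^V$. Consequently, it is consistent that
$\rri = \cofN = \mathfrak u = \mathfrak i = \aleph_1 < \ssi$.
\end{theorem*}

\section{The reduction}\label{sec:reduction}

This section compares $\ssi$ with $\ch$. It is convenient to allow any countably infinite set in place of $\w$.

\begin{definition}
Let $E$ be a countably infinite set. A family $\W$ of subsets of $E$ is a \emph{choosing family} if for all disjoint infinite $P,N \sub E$, some $W \in \W$ chooses between $P$ and $N$.
\end{definition}

Thus $\ch$ is the least size of a choosing family, regardless of $E$. In the language of \cite{BL}, $W$ chooses between $P$ and $N$ exactly when it chooses between the incompatible ideals
$$\I = \set{A \sub E}{A \cap P \text{ is finite}}, \qquad \J = \set{A \sub E}{A \cap N \text{ is finite}}.$$

Recall that the \emph{reaping number} $\reap$ is the least size of a family of infinite subsets of $\w$ such that, for each $X \sub \w$, some member of the family is almost contained in $X$ or in $\w \setminus X$.

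\begin{lemma}\label{lem:reap}
$\reap \leq \ch \leq \continuum$. In particular, $\ch$ is uncountable.
\end{lemma}
\begin{proof}
If $W$ chooses between $X$ and $\w \setminus X$, then $W$ is infinite and is almost contained in one of them. Finite and cofinite sets $X$ impose no condition, so $\reap \leq \ch$. The second inequality holds because $P$ chooses between $P$ and $N$.
\end{proof}

The series in the next proof is a variation on an example of Nazarov, presented in \cite[Section 3]{Brian} and extended in \cite[Section 5]{BL}. It consists of blocks of alternating terms, so long that a modest imbalance within one block outweighs all earlier terms. The difficulty is that a set might reach infinity through imbalances that are too small to outweigh anything, yet too large to be summable. We avoid this by letting the size of the terms depend on a real parameter. A given set can behave this way for only one value of the parameter.

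\begin{theorem}\label{thm:lower}
$\ch \leq \ssi$.
\end{theorem}
\begin{proof}
Let $\A$ be a family of sets such that every conditionally convergent series is sent to infinity by a member of $\A$. We must show $\ch \leq |\A|$, and by Lemma~\ref{lem:reap} we may assume $|\A| < \continuum$.

Let $L_k = 2^{(k+1)!}$, and divide $\w$ into consecutive intervals $I_0,I_1,I_2,\dots$ with $|I_k| = 2L_k$. For $k \geq 1$,
\begin{equation}
\sum_{j<k} |I_j| \,\leq\, 4L_{k-1} \,=\, 4L_k^{1/(k+1)}. \tag{$*$}
\end{equation}
For $A \sub \w$, let $\Delta_A(k) = \sum_{n \in A \cap I_k} (-1)^n$, and note that $|\Delta_A(k)| \leq L_k$. For rational $q \in (0,1)$ and $\delta \in \{1,-1\}$, let
$$W(A,q,\delta) \,=\, \set{k \in \w}{\delta \Delta_A(k) > L_k^q}.$$
We show that the sets $W(A,q,\delta)$ with $A \in \A$ form a choosing family. This gives $\ch \leq |\A| \cdot \aleph_0$, which suffices because $\ch$ is uncountable.

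Fix disjoint infinite $P,N \sub \w$. Let $\sigma(k)$ be $1$ for $k \in P$, $-1$ for $k \in N$, and $0$ otherwise. For $A \in \A$, define $\rho(A) \in [0,1]$ by
$$\rho(A) \,=\, \inf \set{q > 0}{|\Delta_A(k)| \leq L_k^q \text{ for all but finitely many } k \in P \cup N}.$$
As $|\A| < \continuum$, there is some $r \in (0,1)$ different from every $\rho(A)$. Let
$$a_n \,=\, \sigma(k)(-1)^n L_k^{-r} \qquad \text{for } n \in I_k.$$
The terms in each block $I_k$ alternate and sum to $0$, and $L_k^{-r} \to 0$, so $\bar a$ converges. If $k \in P \cup N$, then $\sum_{n \in I_k}|a_n| = 2L_k^{1-r} \geq 2$, so the convergence is conditional.

Hence there are $A \in \A$ and $\varepsilon \in \{1,-1\}$ with $\sum_{n \in A} a_n = \varepsilon \cdot \infty$. The partial sum of this subseries at the end of $I_k$ is
$$S_k \,=\, \sum_{j \leq k} \sigma(j) \Delta_A(j) L_j^{-r}.$$
If $\rho(A) < r$, then for some $q < r$ we have $|S_k - S_{k-1}| \leq L_k^{q-r}$ for all large $k$. This makes the $S_k$ converge, which they do not. So $\rho(A) > r$. Fix a rational $q$ with $r < q < \rho(A)$. By the definition of $\rho(A)$, the set
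$$K \,=\, \set{k \in P \cup N}{|\Delta_A(k)| > L_k^q}$$
is infinite.

\begin{claim}
For all but finitely many $k \in K$, the sign of $\sigma(k)\Delta_A(k)$ is $\varepsilon$.
\end{claim}
\begin{proof}[Proof of claim]
If $k \in K$, then $|S_k - S_{k-1}| > L_k^{q-r}$. All terms of $\bar a$ have absolute value at most $1$, so $|S_{k-1}| \leq 4L_k^{1/(k+1)}$ by $(*)$. For large $k$ the first bound exceeds the second. Then $S_k$ has the sign of $S_k - S_{k-1}$, which is the sign of $\sigma(k)\Delta_A(k)$. But $S_k$ has sign $\varepsilon$ for all large $k$.
\end{proof}

For some $\delta$, the set $W(A,q,\delta) \cap (P \cup N)$ is infinite, because these two sets have union $K$. By the claim, $\sigma$ takes the value $\varepsilon\delta$ at all but finitely many of its points. Thus $W(A,q,\delta)$ chooses between $P$ and $N$.
\end{proof}

The rest of this section is not needed for the main theorem. It shows that, above $\cofN$, nothing is lost in passing from $\ssi$ to $\ch$. We use a finite version of the tame sets of \cite{BL}. For a real function $u$ and a finite subset $F$ of its domain, call $\sum_{n \in F}|u(n)|$ the \emph{$u$-mass} of $F$.

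\begin{lemma}\label{lem:tame}
Let $k,m \geq 1$ be integers, let $J$ be finite, and let $S$ be a set of at most $k$ functions $J \to [-\frac{1}{m},\frac{1}{m}]$. Suppose $v \in S$ and $J$ has $v$-mass at least $(2m)^k$. Then there is some $F \sub J$ of $v$-mass at least $1$ such that, for every $u \in S$,
\begin{itemize}
\item[$\circ$] $u \geq 0$ on $F$ or $u \leq 0$ on $F$, and
\item[$\circ$] the $u$-mass of $F$ is either at least $1$ or at most $\frac{2}{m}$.
\end{itemize}
\end{lemma}
\begin{proof}
Sort the points $n \in J$ according to which $u \in S$ have $u(n) \geq 0$. There are at most $2^k$ classes, so one of them has $v$-mass at least $m^k$. We start with this class and shrink it.

Suppose the current set has $u$-mass in $(\frac{2}{m},1)$ for some $u \in S$. Run through its points, closing off a piece whenever the $u$-mass of that piece reaches $\frac{1}{m}$. This cuts the set into at most $m$ pieces, each of $u$-mass at most $\frac{2}{m}$. Keep a piece of largest $v$-mass. No $u$ needs this treatment twice, so the process ends after at most $k$ steps, and each step divides the $v$-mass by at most $m$.
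\end{proof}

Recall that the \emph{dominating number} $\dd$ is the least size of a family in $\w^\w$ such that every function $\w \to \w$ is eventually dominated by one of its members, and that $\dd \leq \cofN$. We also need a theorem of Bartoszy\'nski (see \cite[Section 5]{Blass}). Given countable sets $Y_k$, there are $\cofN$ many sequences $\seq{S_k}{k \geq 1}$, with $S_k \sub Y_k$ and $|S_k| \leq k$, such that for every $f \in \prod_k Y_k$ one of them has $f(k) \in S_k$ for all but finitely many $k$. These sequences are called \emph{slaloms}.

\begin{theorem}\label{thm:upper}
$\ssi \leq \max\{\ch,\cofN\}$.
\end{theorem}
\begin{proof}
Let $m_k = k2^k$. Fix a dominating family of $\dd$ functions $h$ with $h(n) > n$ for all $n$. For each such $h$, let $j_0 = 0$, $j_{k+1} = h(j_k)$, and $J_k = [j_k,j_{k+1})$. For $k \geq 1$, let $Y_k$ be the set of functions $v \colon J_k \to \Q \cap [-\frac{1}{m_k},\frac{1}{m_k}]$ for which $J_k$ has $v$-mass at least $(2m_k)^k$, and enlarge the family of slaloms, if necessary, so that it also captures sequences $f$ with $f(k) \in Y_k$ for only cofinitely many $k$. (Apply Bartoszy\'nski's theorem to the sets $\Q^{J_k}$, and intersect each $S_k$ with $Y_k$.)

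Consider one $h$ and one of its $\cofN$ slaloms, and suppose the set
$$E \,=\, \set{(k,v)}{k \geq 1 \text{ and } v \in S_k}$$
is infinite. For $(k,v) \in E$, let $F_{k,v} \sub J_k$ be given by Lemma~\ref{lem:tame}, applied to $S_k$ and $v$ with $m = m_k$. Fix a choosing family $\W$ on $E$ of size $\ch$ with $E \in \W$, and for $W \in \W$ let
$$\textstyle A_W \,=\, \bigcup_{(k,v) \in W} F_{k,v}.$$
As $h$, the slalom, and $W$ vary, we obtain at most $\max\{\ch,\cofN\}$ sets. We show that every conditionally convergent $\bar a$ is sent to infinity by one of them.

Adding an absolutely convergent series to $\bar a$ changes nothing, so we may assume its terms are rational. For $n \geq 1$, take $g(n)$ so large that
$$|a_i| \leq \frac{1}{m_{n+1}} \ \text{ for all } i \geq g(n), \qquad \text{and} \qquad \sum_{n \leq i < g(n)} |a_i| \geq (2m_n)^n.$$
Let $h$ eventually dominate $g$. For large $k$ we have $j_k \geq g(j_{k-1})$ and $j_{k+1} \geq g(j_k)$. Since $j_{k-1} \geq k-1$ and $j_k \geq k$, this gives $\bar a \rest J_k \in Y_k$. So for one of our slaloms and some $k_0$, we have $\bar a \rest J_k \in S_k$ for all $k \geq k_0$. Let
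\begin{align*}
P &\,=\, \Big\{ (k,v) \in E \colon k \geq k_0 \text{ and } \textstyle\sum_{n \in F_{k,v}} a_n \geq 1 \Big\}, \\
N &\,=\, \Big\{ (k,v) \in E \colon k \geq k_0 \text{ and } \textstyle\sum_{n \in F_{k,v}} a_n \leq -1 \Big\}.
\end{align*}
The set $P \cup N$ is infinite, as it contains $(k,\bar a \rest J_k)$ for each $k \geq k_0$. So some $W \in \W$ has infinite intersection with exactly one of $P$ and $N$. (If one of them is finite, take $W = E$.) By symmetry, suppose $W \cap P$ is infinite.

The positive terms of $\bar a$ on $A_W$ then have infinite sum, since infinitely many of the $J_k$ contribute at least $1$. No negative term lies in a set $F_{k,v}$ with $(k,v) \in P$. If $k \geq k_0$ and $(k,v) \notin P \cup N$, then $F_{k,v}$ has $\bar a$-mass at most $2/m_k$, and these masses add up to at most $\sum_k 2k/m_k < \infty$. Only finitely many other pairs lie in $W$. So the negative terms of $\bar a$ on $A_W$ have finite sum, and $\sum_{n \in A_W} a_n = \infty$.
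\end{proof}

\section{Counting gaps: a lower bound for $\ch$}\label{sec:gaps}

We now prove $\dd \leq \ch$. Throughout this section, $E$ is the set of finite subsets of $\w$. If $x = \{x_0 < x_1 < \cdots\}$ is an infinite subset of $\w$, let
$$C^x_k \,=\, \set{t \in E}{\{x_0,\dots,x_{k-1}\} \text{ is an initial segment of } t}.$$
These sets decrease, and their intersection is empty. We say that $W \sub E$ \emph{accumulates at} $x$ if $W$ meets every $C^x_k$.

Given fewer than $\dd$ subsets of $E$, we use two undominated reals in succession. The first is a point $x$, and it colors $E$ so that each of the given sets that accumulates at $x$ does so in both colors. The coloring is a simple form of Todor\v{c}evi\'c's oscillation \cite{Todorcevic}. The closest earlier result we know is the theorem of Cancino-Manr\'iquez, Hru\v{s}\'ak, and Meza-Alc\'antara \cite{CHM} that countable regular crowded spaces of weight less than $\dd$ are resolvable; here the sets to be split may be discrete. The second real cuts out a sequence converging to $x$, by the diagonalization that Ketonen used to construct $P$-points \cite{Ketonen}.

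\begin{lemma}\label{lem:color}
Let $\W$ be a family of fewer than $\dd$ subsets of $E$. There are an infinite $x \sub \w$ and a partition $E = E_0 \cup E_1$ such that whenever $W \in \W$ accumulates at $x$, so do $W \cap E_0$ and $W \cap E_1$.
\end{lemma}
\begin{proof}
For $W \sub E$, let $W'$ be the set of all $s \in E$ with the following property: for every $n$, there is a nonempty $d \in E$ with $\min d > n$ and $s \cup d \in W$. Applying this definition twice shows that $W'' \sub W'$. Since $\dd$ is uncountable, we may enlarge $\W$ and assume that $W' \in \W$ for all $W \in \W$.

For each $W \in \W$, fix an increasing $g_W \in \w^\w$, with $g_W(n) > n$, such that for all $n$ and all $s \sub [0,n]$:
\begin{enumerate}
\item if $s \in W'$, then $s \cup d \in W$ for some nonempty $d \sub (n,g_W(n))$;
\item if $s \notin W'$, then $s \cup d \notin W$ for every nonempty $d \in E$ with $\min d \geq g_W(n)$.
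\end{enumerate}
For each $n$ there are finitely many $s$ to consider, so any large enough value of $g_W(n)$ will do.

Write $g^{(j)}$ for the $j^{\mathrm{th}}$ iterate of $g$. As $|\W| < \dd$, there is a sequence $x_0 < x_1 < \cdots$ that is not eventually dominated by any of the functions $i \mapsto g_W^{(2i)}(0)$. Let $x = \set{x_i}{i \in \w}$. For every $W \in \W$,
\begin{equation}
x_{i+1} \geq g_W(x_i) \quad \text{for infinitely many } i. \tag{$\dagger$}
\end{equation}
Indeed, if $(\dagger)$ failed from $i_0$ on, we would have $x_i \leq g_W^{(i-i_0)}(x_{i_0}) \leq g_W^{(2i)}(0)$ for all large $i$.

For $t \in E$, let $c(t)$ be the number of intervals $[x_i,x_{i+1})$ that meet $t$. Let $E_0$ consist of those $t$ for which $c(t)$ is even, and let $E_1 = E \setminus E_0$.

\begin{claim}
If $W \in \W$ accumulates at $x$, then infinitely many initial segments of $x$ belong to $W'$. In particular, $W'$ accumulates at $x$.
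\end{claim}
\begin{proof}[Proof of claim]
Let $i$ be as in $(\dagger)$, and let $s = \{x_0,\dots,x_i\}$. Some $t \in W$ lies in $C^x_{i+2}$. Then $t = s \cup d$, where $\min d = x_{i+1} \geq g_W(x_i)$. By $(2)$, $s \in W'$.
\end{proof}

\begin{claim}
If $W \in \W$ and $s \in W'$, then $s$ is an initial segment of some $t \in W$ with $c(t) = c(s)+1$.
\end{claim}
\begin{proof}[Proof of claim]
Let $i$ be as in $(\dagger)$, and so large that $s \sub [0,x_i)$. By $(1)$, there is a nonempty $d \sub (x_i,x_{i+1})$ with $s \cup d \in W$. Take $t = s \cup d$.
\end{proof}

Now suppose $W \in \W$ accumulates at $x$, and fix $k$. By the first claim, applied to $W$ and then to $W'$, there is some $s \in W'' \cap C^x_k$. We extend $s$ in two ways, using the second claim. Because $s \in W'$, it extends to some $t \in W$ with $c(t) = c(s)+1$. Because $s \in W''$, it extends to some $s' \in W'$ with $c(s') = c(s)+1$, and $s'$ extends in turn to some $t' \in W$ with $c(t') = c(s)+2$. Both $t$ and $t'$ lie in $W \cap C^x_k$. One of them is in $E_0$, and the other is in $E_1$.
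\end{proof}

\begin{theorem}\label{thm:dominating}
$\dd \leq \ch$.
\end{theorem}
\begin{proof}
Let $\W$ be a family of fewer than $\dd$ subsets of $E$. We show that it is not a choosing family, and for this we may assume $E \in \W$. Let $x$, $E_0$, and $E_1$ be as in Lemma~\ref{lem:color}.

For each $W \in \W$ that accumulates at $x$, take $h_W(k)$ so large that both $W \cap E_0 \cap C^x_k$ and $W \cap E_1 \cap C^x_k$ contain a subset of $[0,h_W(k)]$. Since $|\W| < \dd$, some $y \in \w^\w$ is not eventually dominated by any $h_W$. Define
$$B \,=\, \bigcup_{k \in \w} \set{t \in C^x_k}{t \sub [0,y(k)]}, \qquad P = B \cap E_0, \qquad N = B \cap E_1.$$
Each set in this union is finite, so $B \setminus C^x_k$ is finite for every $k$.

Let $W \in \W$. If $W$ does not accumulate at $x$, then it misses some $C^x_k$, so $W \cap P$ and $W \cap N$ are both finite. If $W$ does accumulate at $x$, then $y(k) > h_W(k)$ for infinitely many $k$, and for these $k$ both $W \cap P$ and $W \cap N$ meet $C^x_k$. As the $C^x_k$ decrease to $\0$, both $W \cap P$ and $W \cap N$ are infinite.

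The case $W = E$ shows that $P$ and $N$ are infinite. They are disjoint, and no member of $\W$ chooses between them.
\end{proof}

\section{Rearrangements}\label{sec:rearrangements}

We can now prove the first half of the main theorem.

\begin{theorem}\label{thm:zfc}
$\max\{\dd,\reap\} \leq \ssi$ and $\rri \leq \ssi$.
\end{theorem}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:reap} and Theorems~\ref{thm:lower} and \ref{thm:dominating}. By \cite[Theorem 19(2)]{BBH}, $\rri \leq \max\{\dd,\ssi\}$, and the right-hand side is now known to equal $\ssi$.
\end{proof}

\begin{corollary}\label{cor:cofM}
$\cofM \leq \ssi$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:zfc} with the inequality $\cofM \leq \rri$ from \cite{Rodrigues}.
\end{proof}

The previously known lower bounds $\mathfrak s$, $\mathrm{cov}(\mathcal N)$, and $\mathrm{cov}(\mathcal M)$ all lie below $\cofM$. They are all equal to $\aleph_1$ in the three models of the next corollary, where $\continuum = \aleph_2$.

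\begin{corollary}
$\ssi = \continuum$ in the Laver, Miller, and Silver models.
\end{corollary}
\begin{proof}
In the first two models $\dd = \continuum$ \cite[Section 11]{Blass}, and in the third $\reap = \continuum$ \cite{Brendle}.
\end{proof}

For the second half of the main theorem we must make $\rri$ small by ccc forcing. A forcing for this purpose is constructed in \cite[Section 9]{BBBHHL}, and we claim no novelty for the next lemma. We include a short proof, which works over any ground model.

The proof uses the Steinitz lemma in the form given by Grinberg and Sevast'yanov \cite{GS}. If finitely many vectors in a $d$-dimensional normed space have norm at most $\eta$ and sum to $0$, then they can be ordered so that every partial sum has norm at most $d\eta$.

\begin{lemma}\label{lem:permutation}
There is a ccc poset of size $\continuum$ adding a permutation of $\w$ that sends every conditionally convergent series of the ground model to infinity.
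\end{lemma}
\begin{proof}
Let $C$ be the vector space of convergent series. Make $C/\ell^1$ into a linearly ordered real vector space, for instance by ordering it lexicographically along a Hamel basis. Let $C^+$ be the set of series whose class is positive. If $\bar a$ is conditionally convergent, then $\bar a$ or $-\bar a$ is in $C^+$. Moreover, every nontrivial nonnegative combination of members of $C^+$ is conditionally convergent. It is enough to add a permutation along which every member of $C^+$ diverges to $\infty$.

\begin{claim}
Let $F \sub C^+$ be finite and nonempty, and let $n,l \in \w$. There is a finite $D \sub [n,\infty)$ with $\sum_{i \in D} a_i \geq l$ for all $\bar a \in F$.
\end{claim}
\begin{proof}[Proof of claim]
Let $d = |F|$, let $v_i = \seq{a_i}{\bar a \in F} \in \R^F$, and let $M = \sup_i \|v_i\|_\infty$. Let $Z$ be the convex set of all finite sums $\sum_{i \geq n} c_iv_i$ with $c_i \in [0,1]$. Let $O$ be the set of vectors all of whose coordinates are at least $l + dM$.

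If $Z \cap O = \0$, there is some $\lambda \neq 0$ with $\sup_{z \in Z} \lambda \cdot z \leq \inf_{z \in O} \lambda \cdot z$. Both sides are then finite. The finiteness of the right-hand side implies $\lambda \geq 0$, so $\sum_i \lambda \cdot v_i$ is conditionally convergent. The finiteness of the left-hand side implies that its positive terms have finite sum, a contradiction.

So take a point of $Z \cap O$, written with as few coefficients in $(0,1)$ as possible. There are at most $d$ such coefficients, for otherwise we could move them along a linear dependence until one reached $0$ or $1$. Hence $D = \set{i}{c_i = 1}$ works.
\end{proof}

Call an ordering of a finite set $D \sub \w$ \emph{straight for} $\bar a$ if every partial sum of $\bar a$ along this ordering is at least $\min\{0,\sum_{i \in D}a_i\} - 1$. Suppose we have at most $d$ series, whose terms on $D$ all have absolute value at most $\frac{1}{2d}$. Then one ordering of $D$ is straight for all of them. To see this, subtract their mean from the corresponding vectors $v_i$, $i \in D$, and apply the Steinitz lemma in the maximum norm with $\eta = \frac{1}{d}$.

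A condition is a pair $(s,F)$ in which:
\begin{itemize}
\item[$\circ$] $s$ lists finitely many consecutive nonempty intervals $J_0,\dots,J_{l-1}$, beginning at $0$, together with sets $D_j \sub J_j$ and an ordering of each $D_j$ and each $J_j \setminus D_j$;
\item[$\circ$] $F \sub C^+$ is finite and nonempty, and $|a_i| \leq \frac{1}{4|F|}$ whenever $\bar a \in F$ and $i \notin \bigcup_{j<l} J_j$.
\end{itemize}
A condition $(s',F')$ extends $(s,F)$ if $s'$ extends $s$, $F' \supseteq F$, and the following holds for each new index $j$ and each $\bar a \in F$: we have $\sum_{i \in D_j} a_i \geq j$, and the orderings of $D_j$ and $J_j \setminus D_j$ are straight for $\bar a$.

Suppose $(s,F)$ and $(s,F')$ are conditions with $|F| = |F'|$, where $s$ has length $l$. Let $G \sub C^+$ be any finite set containing $F \cup F'$. Use the claim to find $D_l$ for $F \cup F'$ above $\bigcup_{j<l}J_j$. Let the next interval $J_l$ contain $D_l$, and be so long that all later terms of members of $G$ have absolute value at most $\frac{1}{4|G|}$. As $|F \cup F'| \leq 2|F|$, we can order $D_l$ and $J_l \setminus D_l$ so as to be straight for every member of $F \cup F'$. This gives a common extension of length $l+1$ whose second coordinate is $G$.

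There are only countably many values of $(s,|F|)$, so the poset is ccc. Taking $F = F'$ shows that a generic filter yields an infinite sequence of intervals $J_j$, and that each $\bar a \in C^+$ appears in one of its conditions. Let $\pi$ enumerate the sets
$$D_0, \quad D_1, \quad J_0 \setminus D_0, \quad D_2, \quad J_1 \setminus D_1, \quad D_3, \quad J_2 \setminus D_2, \quad \dots$$
one after another, each in its given ordering. Then $\pi$ is a permutation of $\w$.

Fix $\bar a \in C^+$. Let $T_j$ be the sum of $\bar a$ over $J_0 \cup \dots \cup J_{j-1}$, and let $U_j$ be its sum over $D_j$. The $T_j$ are bounded, and $U_j \geq j$ for large $j$. The partial sum along $\pi$ is $T_j + U_j + U_{j+1}$ at the end of $D_{j+1}$, and it is $T_{j+1} + U_{j+1}$ at the end of $J_j \setminus D_j$. These values tend to $\infty$. By straightness, from some point on, a partial sum between two consecutive such values is at least the smaller of them minus $1$. Hence $\sum_n a_{\pi(n)} = \infty$.
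\end{proof}

\section{Chain conditions: the inequality can be strict}\label{sec:ccc}

In this section we show that $\ch$, unlike $\rri$, resists ccc forcing. The argument is suggested by the trees of \cite[Section 4]{BL}, where the choice made at a vertex is determined by the direction in which a branch leaves it. Here we follow one transfinite branch, always turning away from the choice just made.

Recall that the \emph{tower number} $\mathfrak t$ is the least length of a $\sub^*$-decreasing sequence of infinite subsets of $\w$ such that no infinite set is almost contained in all of them. It is a regular uncountable cardinal.

\begin{theorem}\label{thm:ccc}
Let $\kappa = \mathfrak t$, and let $\PP$ be a poset with no antichain of size $\kappa$. Then $\PP$ forces $\kappa \leq \ch \leq \ssi$.
\end{theorem}
\begin{proof}
The second inequality is Theorem~\ref{thm:lower}. Suppose the first fails. Then there are $p \in \PP$, $\lambda < \kappa$, and names $\dot W_\xi$ for $\xi < \lambda$, such that $p$ forces the $\dot W_\xi$ to form a choosing family on $\w$.

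Working in the ground model, we construct disjoint infinite sets $P_\alpha$ and $N_\alpha$, conditions $p_\alpha \leq p$, and ordinals $\xi_\alpha < \lambda$, by recursion on $\alpha < \kappa$, so that
\begin{itemize}
\item[$\circ$] $P_\alpha \cup N_\alpha \sub^* N_\beta$ for all $\beta < \alpha$, and
\item[$\circ$] $p_\alpha$ forces that $\dot W_{\xi_\alpha} \cap P_\alpha$ is infinite and $\dot W_{\xi_\alpha} \cap N_\alpha$ is finite.
\end{itemize}
At stage $\alpha$, the sets $N_\beta$ with $\beta < \alpha$ form a $\sub^*$-decreasing sequence of length less than $\mathfrak t$. Take an infinite set almost contained in all of them, and divide it into two infinite pieces. Some $p_\alpha \leq p$ forces a particular $\dot W_{\xi_\alpha}$ to choose between the pieces, and decides which of them it meets infinitely. Call that piece $P_\alpha$, and call the other $N_\alpha$.

Suppose $\beta < \alpha$ and $\xi_\beta = \xi_\alpha = \xi$. Then $p_\beta$ forces that $\dot W_\xi \cap N_\beta$ is finite, while $p_\alpha$ forces that $\dot W_\xi \cap P_\alpha$ is infinite. As $P_\alpha \sub^* N_\beta$, these conditions are incompatible. Since $\kappa$ is regular and $\lambda < \kappa$, some $\xi$ equals $\xi_\alpha$ for $\kappa$ many $\alpha$. This gives an antichain of size $\kappa$.
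\end{proof}

The next theorem completes the proof of the main theorem. Its hypothesis is consistent with $\kappa$ arbitrarily large.

\begin{theorem}\label{thm:strict}
Assume Martin's Axiom and $\continuum = \kappa > \aleph_1$. There is a ccc extension in which
$$\rri = \cofN = \mathfrak u = \mathfrak i = \aleph_1 \qquad \text{and} \qquad \ch = \ssi = \continuum = \kappa.$$
In particular, $\rri < \ssi = \max\{\dd,\ssi\}$ in this extension.
\end{theorem}
\begin{proof}
We force with a finite support iteration of length $\w_1$. Each of the following ccc posets, all of size at most $\continuum$, is used at an unbounded set of stages:
\begin{itemize}
\item[$\circ$] the poset of Lemma~\ref{lem:permutation};
\item[$\circ$] localization forcing, which adds one slalom capturing every function in $\w^\w$ of the current model \cite[Section 3.1]{BJ};
\item[$\circ$] Mathias forcing relative to an ultrafilter containing the reals added at earlier stages of this kind, which adds an infinite set almost contained in every member of that ultrafilter;
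\item[$\circ$] the $\sigma$-centered poset that adds one set to the independent family built at earlier stages of this kind, so that the resulting family is independent and cannot be enlarged by any set of the current model \cite{FS}.
\end{itemize}
The iteration is ccc, the continuum remains $\kappa$, and every real of the extension appears at an intermediate stage. So the $\aleph_1$ generic objects of the four kinds witness, respectively, that $\rri$, $\cofN$, $\mathfrak u$, and $\mathfrak i$ are equal to $\aleph_1$.

Martin's Axiom gives $\mathfrak t = \kappa$ in the ground model. By Theorem~\ref{thm:ccc}, $\kappa \leq \ch \leq \ssi \leq \continuum = \kappa$ in the extension.
\end{proof}

We close with two questions. By Theorem~\ref{thm:strict}, no cardinal in Cicho\'n's diagram other than $\continuum$ is a provable upper bound for $\ssi$. By Corollary~\ref{cor:cofM}, each of the ten inner cardinals of the diagram is a provable lower bound, with the possible exceptions of $\mathrm{non}(\mathcal N)$ and $\cofN$.
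\begin{itemize}
\item[$\circ$] Does ZFC prove $\mathrm{non}(\mathcal N) \leq \ssi$?
\item[$\circ$] Does ZFC prove $\ch = \ssi$?
\end{itemize}
By Theorems~\ref{thm:lower} and \ref{thm:upper}, the second equality holds whenever $\cofN < \ssi$ or $\cofN \leq \ch$.

\end{document}
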